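\documentclass[10pt]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{A cyclic construction of bounded degree hypergraphs\\ with no full rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A full rainbow matching in an edge-colored multi-hypergraph is a set of pairwise disjoint edges that uses every color exactly once. By a theorem of Aharoni, Berger, and Meshulam (2005), an $r$-uniform multi-hypergraph with maximum degree $\Delta$ has one as soon as every color appears on $r\Delta$ edges. Wdowinski (2024) showed by an iterative construction that $r\Delta-1$ edges do not suffice, for any $r \ge 1$ and $\Delta \ge 2$. We give a short direct proof of this theorem. We place grids around a cycle and color them so that a full rainbow matching must consist only of rows or only of columns. We then make one new color out of spare rows and another out of spare columns. The same coloring proves Wdowinski's bound for hypergraphs whose edges have small intersections.
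\end{abstract}

\section{Introduction}

An \textit{$r$-graph} is a finite multi-hypergraph in which every edge has $r$ vertices. Parallel edges count as different edges, so each of them contributes to the \textit{degree} of a vertex that it contains. An $r$-graph is \textit{$r$-partite} if its vertices can be split into $r$ parts so that every edge has one vertex in each part. An \textit{edge-coloring} is an arbitrary partition of the edges into \textit{color classes} $E_1, \ldots, E_n$. A \textit{full rainbow matching} is a choice of pairwise disjoint edges $e_1 \in E_1, \ldots, e_n \in E_n$.

Full rainbow matchings generalize transversals of Latin squares, and one expects them to exist when the color classes are large. Here we measure the classes against the maximum degree, with no restriction on the number of colors. The basic positive result is the following consequence of a theorem in \cite{AhBeMe}, stated in this form in \cite[Theorem 1]{Wd}.

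\begin{thm}[Aharoni, Berger, Meshulam] \label{abm}
An edge-colored $r$-graph with maximum degree $\Delta$ has a full rainbow matching if its color classes satisfy $\sum_{i \in I} |E_i| > r\Delta(|I|-1)$ for all nonempty $I \subseteq [n]$. This holds, in particular, when every class has at least $r\Delta$ edges.
\end{thm}

For $r=2$, examples with classes of size $2\Delta-2$ and no full rainbow matching were found by Aharoni, Berger, Kotlar, and Ziv \cite{AhBeKoZi} and by Gao, Ramadurai, Wanless, and Wormald \cite{GaRaWaWo}. Wdowinski \cite[Theorem 2]{Wd} then proved that the threshold $r\Delta$ is exact in all cases. Our purpose is to give a simpler proof of that result.

\begin{thm}[Wdowinski] \label{main}
Let $r \ge 1$ and $\Delta \ge 2$ be integers. Some edge-colored $r$-graph with maximum degree $\Delta$ has $r\Delta-1$ edges of every color and no full rainbow matching.
\end{thm}

The proof in \cite{Wd} starts from a grid with repeated edges. It enlarges the color classes by repeated use of a gluing lemma, and controls their sizes with a general theorem whose proof is deferred to Haxell and Wdowinski \cite{HaWd}. That method unifies the constructions of Jin \cite{Ji}, Yuster \cite{Yu}, and Szab\'o and Tardos \cite{SzTa} for the parallel problem on independent transversals in graphs.

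We keep the grid of \cite{Wd} and replace the rest of the argument with one explicit coloring. The proof uses no outside result. Its cyclic pattern is known from reconfiguration \cite{BuKaOz, Wd2} and from satisfiability \cite{Kl}, and it is a relative of the Szab\'o--Tardos construction. Section \ref{comparison} gives these credits in detail.

Call an $r$-graph \textit{$t$-simple} if no two of its edges share more than $t$ vertices. Our coloring also proves \cite[Theorem 3]{Wd}.

\begin{thm}[Wdowinski] \label{simple}
Let $1 \le t \le r$ and $\Delta \ge 2$ be integers. Some edge-colored $t$-simple, $r$-partite $r$-graph with maximum degree $\Delta$ has $r(\Delta-1)+t-1$ edges of every color and no full rainbow matching.
\end{thm}

We do not revisit the separate results of \cite{Wd} on proper edge-colorings and list edge-colorings.

Section \ref{method} contains the whole proof of Theorem \ref{main}, followed by a comparison with earlier constructions. In Section \ref{further}, we minimize the number of colors and prove Theorem \ref{simple}. We end with a question in Section \ref{questions}.

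\section{The construction method} \label{method}

\subsection{Proof of Theorem \ref{main}} \label{proof}

A \textit{grid} is the $r$-graph on $[r] \times [r]$ whose edges are the $r$ \textit{rows} $\{x\} \times [r]$, each taken once, and the $r$ \textit{columns} $[r] \times \{y\}$, each taken $\Delta-1$ times. Every copy of a column is itself called a column, and rows and columns are different edges even when $r=1$. A grid has $r\Delta$ edges, every vertex has degree $\Delta$, and every row meets every column.

\begin{proof}[Proof of Theorem \ref{main}]
Put $q = r\Delta-1$, and take $2q$ disjoint grids, numbered modulo $2q$. Give color $i$ to the columns of grid $i$ and the rows of grid $i+1$, which makes $q+1$ edges of each color. Now recolor one edge of each color $i$: if $i$ is even, make one of its rows red, and if $i$ is odd, make one of its columns blue. Every color, including red and blue, then has exactly $q$ edges.

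Suppose that $M$ is a full rainbow matching. If $M$ contains a row of grid $i$, then it contains no column of grid $i$, so its edge of color $i$ is a row of grid $i+1$. The red edge of $M$ is a row, so going around the cycle we find that $M$ contains a row of every grid. But the blue edge of $M$ is a column, and it meets one of these rows, a contradiction.
\end{proof}

\begin{example}
For $r=\Delta=2$, a grid is a $4$-cycle, with two opposite edges as rows and the other two as columns. The proof colors six $4$-cycles as follows, with three edges of each color.
\[
\begin{array}{l|cccccc}
\text{grid} & 0 & 1 & 2 & 3 & 4 & 5 \\ \hline
\text{colors of the rows} & 5,5 & 0,\text{red} & 1,1 & 2,\text{red} & 3,3 & 4,\text{red} \\
\text{colors of the columns} & 0,0 & 1,\text{blue} & 2,2 & 3,\text{blue} & 4,4 & 5,\text{blue}
\end{array}
\]
\end{example}

\subsection{Relation to earlier constructions} \label{comparison}

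The coloring before red and blue are added has a known counterpart for graphs. There one takes copies of $K_{d,d}$ and forms each block from one side of a copy and the opposite side of the next. Such partitions arise in the work of Buys, Kang, and Ozeki \cite{BuKaOz} and of Wdowinski \cite{Wd2}, where independent transversals exist but cannot all be reconfigured into one another. The final contradiction is also familiar. It is that of a cycle of implications $x_1 \to \cdots \to x_m \to x_1$ together with clauses saying that some variable is true and some variable is false. This formula is central to Kleine B\"uning's classification of minimally unsatisfiable formulas of deficiency two \cite{Kl}. What we add is the observation that the cyclic coloring has one edge to spare in every class, and that these spare edges can supply the two extra clauses. We are not aware of an earlier use of this to prove Theorem \ref{main} or its analogue for graphs.

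The iterative proofs in \cite{HaWd, Wd} need a lemma showing that gluing creates no solution. They also need an induction that enlarges one undersized class at a time while keeping the finished classes large. Neither step occurs above. Our coloring is also not an output of that iteration: gluing $k$ two-colored grids gives $k+1$ colors, whereas we have $k+2$.

The closest earlier construction is the explicit partition of Szab\'o and Tardos \cite{SzTa}, from which we take the idea of collecting spare elements into two leftover classes. It arranges the components along a path, and Proposition \ref{few} below adapts it to grids. A path has two undersized classes at its ends. These must be filled by different amounts, from two stretches of the path chosen so that no red edge lies in a later grid than a blue edge. On a cycle there are no end classes and no order to check, and the red and blue edges may come from any two halves of the colors. The cost is twice as many colors, a quantity that Theorem \ref{main} does not restrict.

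\section{Further edge-colored multi-hypergraphs with no full rainbow matchings} \label{further}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{When the number of color classes is smallest}

The example in Section \ref{proof} has $2r\Delta$ colors, while the basic example in \cite{Wd} has $r\Delta$. Fewer are impossible. Indeed, if $n < r\Delta$ and every class has at least $r\Delta-1$ edges, then $\sum_{i \in I}|E_i| \ge r\Delta|I| - |I| > r\Delta(|I|-1)$, and Theorem \ref{abm} applies. For completeness, we recover the minimum by cutting the cycle open. This is the Szab\'o--Tardos partition, as described in \cite[Section 2.1]{HaWd}, with sides of unequal size.

\begin{prop} \label{few}
Theorem \ref{main} holds with exactly $r\Delta$ colors.
\end{prop}

\begin{proof}
Put $q = r\Delta-1$ and $b = r(\Delta-1)$, so that $1 \le b \le q$. Take disjoint grids numbered $1, \ldots, q$. For $1 \le i < q$, give color $i$ to the columns of grid $i$ and the rows of grid $i+1$. Color the $r$ rows of grid $1$ red and the $b$ columns of grid $q$ blue. Then make one row of color $i$ red for each $1 \le i < b$, and one column of color $i$ blue for each $b \le i < q$. There are $r+b-1=q$ red edges, $b+(q-b)=q$ blue edges, and $q$ edges of each of the other $q-1$ colors.

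In a full rainbow matching, the red edge would be a row of some grid $j \le b$, and the blue edge a column of some grid $k \ge b$. As before, a row of grid $i<q$ forces a row of grid $i+1$. Since $j \le k$, the matching would contain a row of grid $k$, and this row meets the blue edge.
\end{proof}

\subsection{Proof of Theorem \ref{simple}}

The coloring argument in Section \ref{proof} uses only two facts about a grid. Its $q+1$ edges are divided into a nonempty set of rows and a nonempty set of columns, and every row meets every column. So it is enough to change the component, which we do as in \cite{Wd}.

\begin{proof}[Proof of Theorem \ref{simple}]
Start with the vertex set $[t] \times [r]$, and take the $t$ sets $\{x\} \times [r]$ as rows. For each $y \in [r]$, take $\Delta-1$ columns, each consisting of $[t] \times \{y\}$ and $r-t$ new vertices of its own. This $r$-graph has maximum degree $\Delta$ and has $r(\Delta-1)+t$ edges. Distinct rows are disjoint, a row and a column share exactly one vertex, and two columns share $0$ or $t$ vertices. Hence it is $t$-simple. To see that it is $r$-partite, put $(x,y)$ in part $x+y$ modulo $r$, and put the new vertices of each column in the $r-t$ parts that this column does not yet meet.

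All these properties, apart from the number of edges, pass to disjoint unions. Now apply the argument of Section \ref{proof} to this component, with $q = r(\Delta-1)+t-1$.
\end{proof}

For $t=r$ the component is the grid, so our examples for Theorem \ref{main} are $r$-partite.

\section{Questions} \label{questions}

Our argument relies on each component having two kinds of edges, so that excluding one kind forces the other. Wdowinski \cite{Wd} obtains further extremal examples from nets with three or more parallel classes, and some of these are not $r$-partite.

\begin{ques}
Do disjoint unions of blow-ups of such nets have an equally direct cyclic coloring with classes of size $r\Delta-1$ and no full rainbow matching?
\end{ques}

\end{document}
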